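\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

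\begin{document}
\title{A Valuative Criterion for Motivic Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Over a perfect field of characteristic $p$, strong dualizability of a smooth variety in the motivic stable homotopy category can be tested on spherically complete valuation rings. Consequently integral duality, and with it the Becker--Gottlieb transfer, requires only an approximate form of local uniformization in place of resolution of singularities. With no hypothesis on singularities, we show that a power of Frobenius is always of trace class, and we identify duality for $\KGL$--modules with a purity statement in homotopy $K$--theory.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Kleen \cite{Kleen} split the rank filtration of $\mathrm{BGL}_n$ by means of the motivic Becker--Gottlieb transfers of Hoyois \cite{Hoyois} and Levine \cite{Levine}. Such a transfer exists when the fiber is strongly dualizable. This is known for smooth proper schemes \cite{Ayoub,CD}, and Riou \cite{Riou} deduced it for all smooth varieties in characteristic zero from Hironaka's theorem. Over a perfect field $k$ of characteristic $p$, Gabber's alterations give the same conclusion after inverting $p$ \cite[Appendix~B]{LYZ}; see also \cite{EK}. The integral statement is false over imperfect fields \cite[Example~5.16]{AMK}. Over perfect fields it is a basic open problem, and the usual argument for it needs a smooth compactification with normal crossings boundary.

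We do not settle this problem. We show that it is local on the Riemann--Zariski space, and that it is insensitive to arbitrarily small errors there.

Call a valuation ring $V\supset k$ of rank one, with fraction field $K$, a \emph{test ring of level $d$} if $K$ is spherically complete, $|K^\times|=\mathbb R_{>0}$ and $[K:K^p]\le p^d$. Call a valuation ring $V\supset k$ of rank one \emph{almost uniformizable} if the following holds. For every subalgebra $A=k[a_1,\dots,a_m]\subset V$ there are a smooth $k$--algebra $B$ with generators $b_1,\dots,b_n$ and a $k$--homomorphism $\iota\colon A\to B$ such that, for every $\varepsilon>0$, some $k$--homomorphism $\varphi\colon B\to K$ satisfies
\[
 |\varphi(b_j)|\le 1+\varepsilon\quad\text{and}\quad|\varphi(\iota a_i)-a_i|\le\varepsilon\qquad\text{for all $i,j$.}
\]
Zariski's local uniformization gives this with $\varepsilon=0$ and $B\subset V$. In our condition $B$ may have any dimension, and the valuation need not have a center on it.

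\begin{theorem}\label{thm:main}
Let $U$ be a smooth $k$--scheme of dimension at most $d$, and let $U^\vee=\iHom(U_+,\one)$.
\begin{enumerate}
\item $U_+$ is strongly dualizable in $\SH(k)$ if and only if the base change map
\[
 (U^\vee)^{*,*}(V)\longrightarrow\one^{*,*}(U\times_k\Spec V)
\]
is bijective for every test ring $V$ of level $d$.
\item $U_+$ is strongly dualizable if all rank one valuation rings of function fields of transcendence degree at most $d$ over $k$ are almost uniformizable. In particular, local uniformization in dimensions at most $d$ suffices.
\end{enumerate}
\end{theorem}

Under either condition, Nisnevich--locally trivial bundles with fiber $U$ over smooth bases have integral Becker--Gottlieb transfers \cite[Section~2]{Kleen}, and the motive of $U$ is strongly dualizable in $\mathrm{DM}(k,\ZZ)$. No patching of local uniformizations is needed. For the difficulty of such patching beyond dimension three, see \cite[Section~1.2]{Temkin}.

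The method also gives an integral statement about every variety in every characteristic $p$. For a quasi-projective $f\colon Z\to\Spec k$ put $C_c(Z)=f_!\one$. Let $Z_n$ be the scheme $Z$, with the $k$--structure for which the absolute Frobenius $F^n\colon Z_n\to Z$ is $k$--linear. A map $M\to N$ is of \emph{trace class} if its adjoint $\one\to\iHom(M,N)$ lifts to $\iHom(M,\one)\wedge N$. An object is strongly dualizable exactly when its identity is of trace class.

\begin{theorem}\label{thm:frob}
For every quasi-projective $k$--scheme $Z$, the map $(F^n)^*\colon C_c(Z)\to C_c(Z_n)$ is of trace class in $\SH(k)$ for all large $n$.
\end{theorem}

Over a finite field, then, a power of the Frobenius endomorphism of $C_c(Z)$ is of trace class. This is a motivic analogue of the complete continuity of Frobenius in Dwork's theory.

For modules over the $K$--theory spectrum, the weak dual can be eliminated from the criterion.

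\begin{theorem}\label{thm:K}
The following are equivalent.
\begin{enumerate}
\item For every smooth $k$--scheme $U$, the $\KGL$--module $\KGL\wedge U_+$ is strongly dualizable.
\item For every projective $k$--scheme $Z$ and every rank one valuation ring $V\supset k$ with $p$--divisible value group and fraction field $K$, the restriction
\[
 \KH_*(Z_V;\ZZ/p)\longrightarrow\KH_*(Z_K;\ZZ/p)
\]
is bijective.
\end{enumerate}
The restriction in \textnormal{(ii)} is always bijective when $Z$ is smooth.
\end{theorem}

The main inputs are Milnor excision for motivic spectra, due to Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK}, Temkin's inseparable local uniformization \cite{Temkin}, and Kelly and Morrow's computation of the $K$--theory of valuation rings \cite{KM}. Testing cdh sheaves on valuation rings is a standard technique; see \cite{cdarc,KM}. The link between duality and base change parallels the treatment of local acyclicity by Lu and Zheng \cite{LZ}. Ultrapowers of valuation rings and their subquotients appear in work of Moret-Bailly \cite{MB} and of Bhatt and Mathew \cite{BM}.

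\paragraph*{Overview}
We measure the failure of internal mapping objects to commute with base change by a cohomology theory $D$, which vanishes on smooth schemes. The projection formula identifies its values on projective schemes with the obstruction to duality. By descent, $D$ vanishes if it vanishes on valuation rings $V$ of rank one. We then embed $V$ in an ultrapower. Excision splits the value of $D$ on the ultrapower into three summands, corresponding to infinitesimal, finite and infinite values. Classes from $V$ are visible only in the middle summand, which belongs to a test ring. This is why errors of size $\varepsilon$ do not matter.

\paragraph*{Notation}
Throughout, $k$ is a perfect field of characteristic $p>0$. Schemes are quasi-compact and quasi-separated over $k$, smooth schemes are of finite presentation, and valuation rings contain $k$. An algebra is \emph{ind-smooth} if it is a filtered colimit of smooth $k$--algebras. Fields are ind-smooth because $k$ is perfect. So are discrete valuation rings, by Popescu's theorem \cite[Tag~07GC]{Stacks}.

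We write $U_+$ for the $\mathbb P^1$--suspension spectrum of a smooth scheme with a disjoint basepoint, and $\map$ for mapping spectra. For $E\in\SH(k)$ with pullback $E_Z\in\SH(Z)$, we put $E(Z)=\map(\one_Z,E_Z)$ and $E^{a,b}(Z)=\pi_0(\Sigma^{a,b}E)(Z)$. We use the six operations as in \cite{Ayoub,CD} and \cite[Appendix~C]{Hoyois}.

\section{Duality and Base Change}

\begin{definition}
A presheaf of spectra $\F$ on $k$--schemes is \emph{excisive} if
\begin{enumerate}
\item it sends cofiltered limits with affine transition maps to colimits;
\item it satisfies Nisnevich descent and sends finitely presented abstract blow-up squares to cartesian squares;
\item for every valuation ring $V$ and prime $\p\subset V$, the map
\[
 \F(V)\longrightarrow\F(V_\p)\times_{\F(\kappa(\p))}\F(V/\p)
\]
is an equivalence.
\end{enumerate}
\end{definition}

We will use the following form of continuity, cdh descent and Milnor excision.

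\begin{theorem}[{\cite[Proposition~C.12]{Hoyois}, \cite[Sections~1 and 2]{EHIK}}]\label{thm:exc}
If $M,E\in\SH(k)$ and $M$ is compact, then $Z\mapsto\map(M_Z,E_Z)$ is excisive.
\end{theorem}

\begin{definition}
For $M,E\in\SH(k)$ with $M$ compact, evaluation induces a map $\iHom(M,E)(Z)\to\map(M_Z,E_Z)$. We call its cofiber $D_{M,E}(Z)$ the \emph{base change defect}. For $P\in\SH(k)$, the \emph{duality defect} is
\[
 \delta_{M,E}(P)=\cofib\bigl(\map(\one,\iHom(M,E)\wedge P)\longrightarrow\map(M,E\wedge P)\bigr).
\]
\end{definition}

The functor $\delta_{M,E}$ is exact. A map $M\to P$ is of trace class if and only if its image in $\pi_0\delta_{M,\one}(P)$ is zero.

\begin{lemma}\label{lem:D}
The presheaf $D_{M,E}$ is excisive and vanishes on smooth schemes. If $M$ is strongly dualizable, it vanishes on all schemes.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:exc}, it is the cofiber of a map of excisive presheaves. If $f\colon Z\to\Spec k$ is smooth, then both are $\map(Z_+\wedge M,E)$ on $Z$, by the projection formula for $f_\#$. The last claim holds because pullback is symmetric monoidal and therefore preserves strong duals.
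\end{proof}

For a projective $g\colon Z\to\Spec k$ we write $P_Z=g_*\one=C_c(Z)$. This object is compact. Indeed, pushforward along a closed immersion of varieties preserves compact objects by localization. Pushforward along $\mathbb P^n\to\Spec k$ does so by Atiyah duality.

\begin{proposition}\label{prop:defects}
There is an equivalence $\delta_{M,E}(P_Z)\simeq D_{M,E}(Z)$, natural in the projective $k$--scheme $Z$.
\end{proposition}
\begin{proof}
Put $H=\iHom(M,E)$. Since $g$ is proper, the projection formula gives equivalences $N\wedge g_*\one\simeq g_*g^*N$, natural in $N\in\SH(k)$. Hence
\[
 \map(\one,H\wedge P_Z)\simeq\map(\one_Z,H_Z)
 \quad\text{and}\quad
 \map(M,E\wedge P_Z)\simeq\map(M_Z,E_Z).
\]
Both equivalences are given by applying $g^*$ and composing with the counit $g^*g_*\one\to\one_Z$. As $g^*$ is monoidal, they commute with the maps induced by the evaluation $M\wedge H\to E$. Now take cofibers.
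\end{proof}

\begin{lemma}\label{lem:gen}
If $U$ is smooth of dimension at most $d$, then $U_+$ lies in the thick subcategory generated by the $\Sigma^{a,b}P_Z$ with $Z$ projective of dimension at most $d$.
\end{lemma}
\begin{proof}
By Mayer--Vietoris we may assume that $U$ is connected and quasi-affine of dimension $e$, with trivial cotangent bundle. Purity gives $U_+\simeq\Sigma^{2e,e}C_c(U)$. If $Z$ is a projective closure of $U$ with boundary $\partial Z$, localization gives $C_c(U)\simeq\fib(P_Z\to P_{\partial Z})$.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $U$ be smooth of dimension at most $d$. If $D_{U_+,\Sigma^{a,b}\one}(Z)=0$ for all $a,b$ and all projective $Z$ of dimension at most $d$, then $U_+$ is strongly dualizable.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:defects}, the exact functor $\delta_{U_+,\one}$ vanishes on the generators in Lemma~\ref{lem:gen}. So it vanishes on $U_+$, and the identity of $U_+$ is of trace class.
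\end{proof}

This already allows resolutions which exist only locally.

\begin{corollary}
Suppose that a projective $k$--scheme $Z$ admits, Nisnevich--locally, smooth morphisms to products of varieties of dimension at most three. Then $P_Z$ is strongly dualizable.
\end{corollary}
\begin{proof}
Put $D=D_{P_Z,\one}$ and call $Y$ \emph{good} if $D$ vanishes on all smooth $Y$--schemes. Smooth schemes are good. Goodness is Nisnevich--local and passes to smooth $Y$--schemes. The base of an abstract blow-up square is good if the other three corners are.

Varieties of dimension at most three admit resolutions \cite{CP}. Resolving one factor at a time, and inducting on the sum of the dimensions of the singular factors, we see that their products are good. Thus $Z$ is good, and $\delta_{P_Z,\one}(P_Z)\simeq D(Z)=0$.
\end{proof}

\section{Reduction to Test Rings}

In this section $\F$ is an excisive presheaf which vanishes on smooth schemes. It then vanishes on ind-smooth algebras, and in particular on fields. So for every valuation ring $V$ and prime $\p$, restriction gives an equivalence
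\begin{equation}\label{eq:split}
 \F(V)\simeq\F(V_\p)\times\F(V/\p).
\end{equation}

\begin{lemma}\label{lem:RZ}
Suppose that $\F$ vanishes on all rank one valuation rings of function fields of transcendence degree at most $d$. Then $\F(Z)=0$ for every $Z$ of finite type and of dimension at most $d$.
\end{lemma}
\begin{proof}
First let $V$ be any valuation ring whose fraction field has transcendence degree at most $d$. If $V$ has rank one, it is the filtered union of its intersections with finitely generated subfields. These have rank at most one, so $\F(V)=0$. In general $V$ has finite rank, and \eqref{eq:split} gives $\F(V)=0$ by induction on the rank.

Now we induct on $\dim Z$. Zariski descent and abstract blow-up squares reduce us to the case where $Z$ is affine and integral. Let $Y\to Z$ range over the proper birational morphisms with $Y$ integral. Each is an isomorphism outside closed subschemes of smaller dimension, so $\F(Z)\simeq\F(Y)$.

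Let $\mathcal A_{t,Y}$ be the Zariski sheaf on $Y$ associated with $\pi_t\F$. The descent spectral sequences
\[
 H^s(Y,\mathcal A_{t,Y})\Longrightarrow\pi_{t-s}\F(Y)
\]
are concentrated in $0\le s\le d$, so their filtered colimit converges to $\pi_*\F(Z)$. The limit of the spectral spaces $Y$ is the Riemann--Zariski space $\mathfrak Z$. Its points are the valuation rings $V$ of $k(Z)$ centered on $Z$, and each $V$ is the union of the local rings at its centers \cite[Section~2.2]{cdarc}. By \cite[Tag~0A37]{Stacks},
\[
 \colim_Y H^s(Y,\mathcal A_{t,Y})=H^s(\mathfrak Z,\mathcal A_t),
\]
where $\mathcal A_t$ is the colimit of the inverse images of the $\mathcal A_{t,Y}$. The stalk of $\mathcal A_t$ at $V$ is $\pi_t\F(V)=0$. Hence $\F(Z)=0$.
\end{proof}

Fix a nonprincipal ultrafilter $\U$ on $\mathbb N$. Let $V$ be a valuation ring of rank one with fraction field $K$. The bounded sequences in $K$, modulo those with $\lim_\U|a_n|=0$, form a field $K^\natural$ with absolute value $\lim_\U|a_n|$. We write $V^\natural$ for its valuation ring. It contains $V$ as the constant sequences.

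\begin{proposition}\label{prop:ultra}
The map $\pi_*\F(V)\to\pi_*\F(V^\natural)$ is injective.
\end{proposition}
\begin{proof}
Let $V^*=V^{\mathbb N}/\U$ be the ordinary ultrapower, which is a valuation ring. Write it as a filtered colimit of finitely presented $V$--algebras $B$. A finite system of polynomial equations over $V$ which is solvable in $V^*$ is solvable in $V$. So each $V\to B$ has a retraction, and $\pi_*\F(V)\to\pi_*\F(V^*)$ is injective.

Consider the prime ideals
\[
 \q=\{a:\textstyle\lim_\U|a_n|=0\}\ \subset\ \p=\{a:\textstyle\lim_\U|a_n|<1\}
\]
of $V^*$. The ring $V^*_\p$ consists of the elements of $K^{\mathbb N}/\U$ with $\lim_\U|a_n|\le1$. Therefore $V^\natural=V^*_\p/\q$, and two applications of \eqref{eq:split} give
\[
 \F(V^*)\simeq\F(V^*/\p)\times\F(V^\natural)\times\F(V^*_\q).
\]
The map $V\to V^*/\p$ factors through the residue field of $V$, and $V\to V^*_\q$ factors through $K$. Since $\F$ vanishes on fields, the image of $\pi_*\F(V)$ has zero first and third components. So its middle component is injective.
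\end{proof}

\begin{corollary}\label{cor:test}
If $\F$ vanishes on all test rings of level $d$, then it vanishes on all schemes of finite type and of dimension at most $d$.
\end{corollary}
\begin{proof}
Let $V$ be as in the hypothesis of Lemma~\ref{lem:RZ}. If $V$ is discrete, it is ind-smooth. Otherwise $V^\natural$ is a test ring of level $d$ by Lemma~\ref{lem:app}, and Proposition~\ref{prop:ultra} applies. In both cases $\F(V)=0$.
\end{proof}

\begin{corollary}\label{cor:almost}
If $V$ is almost uniformizable, then $\F(V)=0$.
\end{corollary}
\begin{proof}
A class $x\in\pi_t\F(V)$ comes from a finitely generated subalgebra $A\subset V$. Choose $\iota\colon A\to B$ as in the definition, and let $\varphi_n\colon B\to K$ correspond to $\varepsilon=1/n$.

Every $b\in B$ is a polynomial over $k$ in the generators. So the sequence $\varphi_n(b)$ is bounded and $\lim_\U|\varphi_n(b)|\le1$. The $\varphi_n$ therefore define a homomorphism $\varphi\colon B\to V^\natural$. The composite $\varphi\iota$ agrees with $A\subset V\subset V^\natural$ on generators, hence everywhere. As $\F(B)=0$, the class $x$ dies in $\F(V^\natural)$. Proposition~\ref{prop:ultra} shows that $x=0$.
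\end{proof}

The last ingredient is Temkin's theorem, which for perfect $k$ takes the following form.

\begin{theorem}[{\cite[Theorem~1.3.2]{Temkin}}]\label{thm:temkin}
Let $V$ be a valuation ring of a function field $K/k$ and let $A\subset V$ be a finitely generated subalgebra. There is a finite purely inseparable extension $L/K$ whose valuation ring contains a smooth $k$--subalgebra containing $A$.
\end{theorem}

In particular, perfect valuation rings are ind-smooth.

\begin{corollary}\label{cor:perf}
For every $Z$ of finite type, $\colim_n\F(Z_n)=0$.
\end{corollary}
\begin{proof}
The functor $Z\mapsto Z_n$ changes only the structure morphism, and it does so by an automorphism of $k$. Hence $\F'(Z)=\colim_n\F(Z_n)$ is excisive and vanishes on smooth schemes. For a valuation ring $V$ we have $\F'(V)=\F(V_{\mathrm{perf}})=0$ by Theorem~\ref{thm:temkin}. Apply Lemma~\ref{lem:RZ} to $\F'$.
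\end{proof}

\begin{remark}
If $V$ has rank one and $K^p$ is dense in $K$, then $V^\natural$ is perfect. So $\F(V)=0$ by Proposition~\ref{prop:ultra}. Such valuations never obstruct duality, and they can be omitted from the hypothesis of Theorem~\ref{thm:main}(ii).
\end{remark}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the presheaves $\F=D_{U_+,\Sigma^{a,b}\one}$. By Lemma~\ref{lem:D}, the results of the previous section apply to them. The map in (i) is bijective if and only if they all vanish on $V$.

If $U_+$ is strongly dualizable, they vanish by Lemma~\ref{lem:D}. Conversely, suppose that they vanish on test rings of level $d$. By Corollary~\ref{cor:test} they vanish on projective schemes of dimension at most $d$. Under the hypothesis of (ii), the same conclusion follows from Corollary~\ref{cor:almost} and Lemma~\ref{lem:RZ}. In both cases $U_+$ is strongly dualizable by Corollary~\ref{cor:dual}.
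\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Choose a projective closure $X$ of $Z$ with boundary $Y$. There are fiber sequences
\[
 C_c(Z_n)\longrightarrow P_{X_n}\longrightarrow P_{Y_n},
\]
compatible with Frobenius pullback. In particular $M=C_c(Z)$ is compact. Proposition~\ref{prop:defects} gives a fiber sequence
\[
 \colim_n\delta_{M,\one}(C_c(Z_n))\longrightarrow\colim_nD_{M,\one}(X_n)\longrightarrow\colim_nD_{M,\one}(Y_n).
\]
The last two terms vanish by Corollary~\ref{cor:perf}, and so does the first. The class of the identity in $\pi_0\delta_{M,\one}(M)$ therefore dies in $\pi_0\delta_{M,\one}(C_c(Z_n))$ for large $n$. Its image there is the class of $(F^n)^*$.
\end{proof}

For Theorem~\ref{thm:K}, recall that $\KGL$ represents $\KH$ and is invariant under $\Sigma^{2,1}$. For a valuation ring $V$ of characteristic $p$ with fraction field $K$, Kelly and Morrow \cite{KM} prove that $K_n(V)=\KH_n(V)$ and that $K_n(V;\ZZ/p)\cong\Omega^n_{V,\log}$. As $\Omega^n_V$ is torsion-free, this group injects into $K_n(K;\ZZ/p)$. By Geisser and Levine \cite{GL}, the latter is $K^M_n(K)/p$.

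\begin{lemma}\label{lem:purity}
Let $V$ have rank one and $p$--divisible value group. For every smooth $V$--scheme $X$, the map $\KH(X)/p\to\KH(X_K)/p$ is an equivalence.
\end{lemma}
\begin{proof}
First let $X=\Spec V$. The map is injective on homotopy groups by the results just quoted. Since $K^\times=V^\times\cdot K^{\times p}$, the group $K^M_n(K)/p$ is generated by symbols of units of $V$. So the map is also surjective.

In general, let $i\colon\Spec\kappa\to\Spec V$ be the closed point and put $N=i^!(\KGL_V/p)$. By localization,
\[
 N(X_\kappa)\simeq\fib\bigl(\KH(X)/p\to\KH(X_K)/p\bigr).
\]
On smooth $\kappa$--schemes, $N$ is an $\mathbb A^1$--invariant Nisnevich sheaf of spectra. The homotopy groups of its stalks inject into those at generic points \cite{CHK,HK}. It is thus enough to show that $N$ vanishes at the generic point $\eta$ of each connected smooth $\kappa$--scheme $Y$.

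After shrinking $Y$, we may write $Y=X_\kappa$ with $X$ affine and \'etale over $\mathbb A^n_V$. Then $V'=\mathcal O_{X,\eta}$ is a local \'etale extension of a Gauss valuation ring. So it is a valuation ring with the same value group as $V$, and its fraction field is $V'\otimes_VK$. By continuity, $N(\eta)$ is the fiber of $\KH(V')/p\to\KH(V'\otimes_VK)/p$. This vanishes by the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The last assertion is Lemma~\ref{lem:purity}. Call a $\KGL$--module $E$ over $k$ \emph{pure} if $E(V)/p\to E(K)/p$ is an equivalence for all $V$ as in (ii). Pure modules form a localizing subcategory. Proper base change and the projection formula give $(\KGL\wedge P_Z)(V)\simeq\KH(Z_V)$, and likewise over $K$. By Lemma~\ref{lem:gen} and periodicity, the modules $\KGL\wedge P_Z$ generate all $\KGL$--modules. So (ii) says exactly that every $\KGL$--module is pure.

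Assume (i). Duality is then an anti-equivalence of the category of compact $\KGL$--modules. Hence the duals $\iHom(U_+,\KGL)$ also generate. Strong duals commute with pullback, so the values of $\iHom(U_+,\KGL)$ on $V$ and $K$ are $\KH(U_V)$ and $\KH(U_K)$. These generators are pure by Lemma~\ref{lem:purity}, and (ii) follows.

Assume (ii) and put $D=D_{U_+,\KGL}$. Let $V$ be a test ring. Purity of $\iHom(U_+,\KGL)$ and Lemma~\ref{lem:purity} give
\[
 D(V)/p\simeq D(K)/p=0.
\]
By Corollary~\ref{cor:test}, $D/p$ vanishes on all schemes of finite type. So does $D[1/p]$, because $U_+$ is strongly dualizable after inverting $p$ \cite[Appendix~B]{LYZ}. Thus $D$ vanishes on all schemes of finite type.

Proposition~\ref{prop:defects}, Lemma~\ref{lem:gen} and periodicity now give $\delta_{U_+,\KGL}(U_+)=0$. For $M=\KGL\wedge U_+$, this says that
\[
 \map\bigl(\one,\iHom_{\KGL}(M,\KGL)\wedge_{\KGL}M\bigr)\longrightarrow\map_{\KGL}(M,M)
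\]
is an equivalence. So the identity of $M$ is of trace class among $\KGL$--modules, which proves (i).
\end{proof}

\appendix
\section{Ultrapowers of Valued Fields}

The following facts are standard. We include the proof for completeness.

\begin{lemma}\label{lem:app}
Let $V$ be a nondiscrete rank one valuation ring of a function field $K$ of transcendence degree at most $d$ over $k$. Then $V^\natural$ is a test ring of level $d$.
\end{lemma}
\begin{proof}
The group $|K^\times|$ is dense in $\mathbb R_{>0}$, so every positive real number is an absolute value in $K^\natural$.

For spherical completeness, it suffices to treat a decreasing sequence of closed balls. Let their centers be $a_m=(a_{m,n})_n$ and their radii $r_m$. Choose sets $S_1\supset S_2\supset\cdots$ in $\U$, with empty intersection, such that
\[
 |a_{m,n}-a_{j,n}|\le r_j+1/m\qquad\text{for $j\le m$ and $n\in S_m$.}
\]
Put $b_n=a_{m,n}$ for $n\in S_m\smallsetminus S_{m+1}$, and $b_n=0$ outside $S_1$. The sequence $(b_n)$ is bounded, and $\lim_\U|b_n-a_{j,n}|\le r_j$ for every $j$. So it lies in all the balls.

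Finally, $[K:K^p]\le p^d$ because $k$ is perfect. Given $p^d+1$ bounded sequences $(x_{i,n})_n$, choose for each $n$ a relation $\sum_ic_{i,n}^px_{i,n}=0$ with $\max_i|c_{i,n}|=1$. The sequences $c_i=(c_{i,n})_n$ are bounded, and one of them has absolute value $1$ in $K^\natural$. Thus $\sum_ic_i^px_i=0$ is a nontrivial relation, and $[K^\natural:(K^\natural)^p]\le p^d$.
\end{proof}

\end{document}
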